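\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\let\pa=\partial
\let\f=\frac
\let\wh=\widehat
\let\D=\Delta
\let\vr=\varrho
\let\vt=\vartheta
\let\lam=\lambda
\let\na=\nabla
\let\s=\sigma
\let\ve=\varepsilon
\def\R{\mathbb R}
\def\bS{\mathbb S}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cT{\mathcal T}
\def\oE{\overline E}
\def\Oe{\Omega_{\rm e}}
\def\Or{\Omega_{\rm r}}
\def\Ue{U_{\rm e}}
\def\Ur{U_{\rm r}}
\def\Er{E_{\rm r}}
\def\dive{\mathop{\rm div}\nolimits}
\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\andf}{\quad\hbox{and}\quad}
\def\eqdef{\buildrel\hbox{\footnotesize def}\over =}

\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Time-decay for the Navier-Stokes-Fourier system]
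{Sharp time-decay of large weak solutions to the 3-D Navier-Stokes-Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve Leray's decay problem for viscous, compressible and heat-conducting fluids in $\R^3$, within the weak solution theory of Feireisl and Novotn\'y. The data may be arbitrarily large and contain vacuum, and no pointwise bound on the density or the temperature is assumed. Under a weak form of the strong dissipation inequality, which can be met for all finite energy data, the relative energy $E(t)$ tends to zero. For $\s\in]0,\f32]$, it is $O(t^{-\s})$ if and only if the low frequencies of the data lie in $\dot B^{-\s}_{2,\infty}$. For integrable data we compute the limit of $t^{3/2}E(t)$. Entropy production acts at large scales as a point source, and for this reason the exponent $\f32$ cannot be raised.
\end{abstract}

\maketitle

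\section{Introduction}\label{sec1}

This paper is concerned with the large-time behavior of the Navier-Stokes-Fourier system (NSF for short):
\begin{equation}\label{NSF}
\left\{\begin{array}{l}
\pa_t\rho+\dive(\rho u)=0,\qquad\qquad (t,x)\in\R^+\times\R^3,\\[2pt]
\pa_t(\rho u)+\dive(\rho u\otimes u)+\na p=\dive\bS,\\[2pt]
\pa_t(\rho s)+\dive(\rho su)-\dive\bigl(\theta^{-1}\kappa(\theta)\na\theta\bigr)=\Sigma,\\[2pt]
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad (\rho,u,\theta)\to(1,0,1)\ \hbox{ as }|x|\to\infty.
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $\theta$. The pressure $p$, the entropy $s$ and the internal energy $e$ are given functions of $(\rho,\theta)$, and
$$\bS=\bS(\theta,\na u)=\mu(\theta)\bigl(\na u+\na u^{T}-\tfrac23\dive u\,{\rm Id}\bigr)+\zeta(\theta)\dive u\,{\rm Id}.$$
The entropy production $\Sigma$ is a measure such that
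\begin{equation}\label{Sigma}
\Sigma\geq\theta^{-1}\bS:\na u+\theta^{-2}\kappa(\theta)|\na\theta|^2,
\end{equation}
with equality for classical solutions.
\smallskip

For homogeneous incompressible fluids, Leray \cite{Leray} asked whether the energy of a weak solution tends to zero. Kato \cite{Kato} and Masuda \cite{Masuda} showed that it does. Schonbek \cite{Sch85} obtained algebraic rates by Fourier splitting, and Wiegner \cite{Wiegner} proved that in $\R^3$ the energy inherits the rate $t^{-\s}$ of the heat flow for all $\s\leq\f52$.

For NSF, Matsumura and Nishida \cite{MN} proved the $L^2$ rate $t^{-3/4}$ for small, smooth and integrable perturbations of a constant state. We refer to \cite{Kawa,DX} for further small data results, and to \cite{HZ,BSXZ} for diffusion waves and for the characterization of decay rates in the barotropic case. Large strong solutions in $\R^3$ are treated in \cite{HHW,GWY}, under the assumption that the solution obeys uniform pointwise bounds for all times. Lei and Song \cite{LS} recently studied large strong solutions of a 2-D model.

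For general large data in three dimensions, only weak solutions are known to exist globally. They were built by Feireisl and Novotn\'y \cite{FN} in bounded domains, and by Jessl\'e, Jin and Novotn\'y \cite{JJN} in unbounded ones. In an insulated bounded container they converge to equilibrium, see \cite{FP}. In the whole space we know of no decay rate for these solutions, nor of a proof that their relative energy tends to zero. Three features of the theory stand in the way. The weak formulation has no local balance of energy. The entropy balance that replaces it has a source $\Sigma$ which is only a measure and is not in divergence form. Finally, $\rho$, $\theta$ and their inverses may be unbounded at all times.
\smallskip

Our purpose is to answer Leray's question for these solutions, with sharp rates. We adopt the constitutive laws of \cite{FN}, with viscosities of linear growth. With $Z=\rho\theta^{-3/2}$ and $a>0$,
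\begin{equation}\label{law1}
p=\theta^{\f52}P(Z)+\f a3\theta^4,\qquad \rho e=\f32\theta^{\f52}P(Z)+a\theta^4,\qquad \rho s=\rho G(Z)+\f{4a}3\theta^3,
\end{equation}
where $P\in C^1([0,\infty[)\cap C^2(]0,\infty[)$, $P(0)=0$, $P'>0$ on $[0,\infty[$, and
\begin{equation}\label{law2}
0<\f{\f53P-ZP'}{Z}\leq C,\qquad \lim_{Z\to\infty}\f{P(Z)}{Z^{5/3}}>0,\qquad G'=-\f32\,\f{\f53P-ZP'}{Z^2}.
\end{equation}
The functions $\mu,\zeta,\kappa$ belong to $C^1([0,\infty[)$ and satisfy
\begin{equation}\label{law3}
\mu(\theta)\approx1+\theta,\qquad 0\leq\zeta(\theta)\lesssim1+\theta,\qquad\kappa(\theta)\approx1+\theta^3.
\end{equation}
We fix the additive constant in $G$ by $s(1,1)=0$, and write $\bar p=p(1,1)$, $\bar e=e(1,1)$,
$$\vr=\rho-1,\qquad m=\rho u,\qquad\eta=\rho s,\qquad\vt=\theta-1,\qquad U=(\vr,m,\eta).$$
The relative energy is
$$E(t)\eqdef\int_{\R^3}\cE\,dx,\qquad\cE\eqdef\f12\rho|u|^2+\cH,\qquad\cH\eqdef\rho e-\eta-\bar e-(\bar e+\bar p)\vr\geq0.$$
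We denote by $U_0$ and $E_0$ the values of $U$ and $E$ computed from the data. The data have \emph{finite energy} if $\rho_0\geq0$, $\theta_0>0$ and $E_0<\infty$. For a time interval $I$, we abbreviate $\Sigma(I\times\R^3)$ to $\Sigma(I)$.

\begin{defi}\label{defweak}
{\sl A weak solution consists of functions $\rho\geq0$, $\theta>0$ and $u$, with $u,\ \log\theta,\ \theta^{3/2}-1\in L^2_{\rm loc}([0,\infty[;H^1)$, and a Radon measure $\Sigma$ on $[0,\infty[\times\R^3$ satisfying \eqref{Sigma}, with the following property. For every $t$ in a set $\cT\subset\R^+$ of full measure, \eqref{NSF} and
\begin{equation}\label{renorm}
\pa_tb(\rho)+\dive(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dive u=0
\end{equation}
hold weakly on $[0,t]\times\R^3$, including the boundary terms at times $0$ and $t$, for all $b\in C^1([0,\infty[)$ with $b$ and $\rho b'$ bounded, and
\begin{equation}\label{EI}
E(t)+\Sigma([0,t])\leq E_0.
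\end{equation}
Let $\oE(\tau)\eqdef\mathop{\rm ess\,sup}_{t>\tau}\bigl(E(t)+\Sigma(]\tau,t])\bigr)$. The solution is called admissible if
\begin{equation}\label{adm}
\oE(\tau)\leq E(\tau)+E(\tau)^2\quad\hbox{for all $\tau>0$ outside a set of measure at most $1$}.
\end{equation}
}\end{defi}

The strong dissipation inequality, that is \eqref{EI} started from almost every time, reads $\oE\leq E$ a.e. It implies \eqref{adm}. Such inequalities are delicate in unbounded domains, see \cite{DF}. The weaker condition \eqref{adm} has the advantage that it can always be met (Theorem \ref{thm3}).

Let $S_\lam$ be a smooth cut-off to the frequencies $|\xi|\lesssim\lam$ (see Section \ref{sec2}), and put
$$[U_0]_\s\eqdef\sup_{0<\lam\leq1}\lam^{-\s}\|S_\lam U_0\|_{L^2}.$$
This is finite exactly when the low frequencies of $U_0$ belong to $\dot B^{-\s}_{2,\infty}$. Our first result is the following.

\begin{thm}\label{thm1}
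{\sl Assume \eqref{law1}--\eqref{law3}. Every weak solution with finite energy data satisfies $\f1t\int_0^tE\,dt'\to0$ as $t\to\infty$. If it is admissible, then $E(t)\to0$, and for each $\s\in]0,\f32]$,
$$E(t)=O(t^{-\s})\quad\Longleftrightarrow\quad[U_0]_\s<\infty.$$
In that case
\begin{equation}\label{decay}
E(t)+\Sigma(]t,\infty[)\leq C\w t^{-\s}\quad\hbox{for a.e. }t>0,
\end{equation}
where $C$ depends only on $\s$, $E_0$, $[U_0]_\s$ and the constitutive functions.
}\end{thm}

To describe the asymptotic profile, let $\bigl(\begin{smallmatrix}\alpha&\beta\\ \beta&\gamma\end{smallmatrix}\bigr)$ be the Hessian of $\rho e$ as a function of $(\rho,\eta)$ at $(1,0)$. It is positive definite, and we set
$$|U|_*^2\eqdef\alpha\vr^2+2\beta\vr\eta+\gamma\eta^2+|m|^2,\qquad p_L\eqdef\alpha\vr+\beta\eta,\qquad\theta_L\eqdef\beta\vr+\gamma\eta.$$
With $\mu_1=\mu(1)$, $\nu_1=\f43\mu(1)+\zeta(1)$, $\kappa_1=\kappa(1)$ and $\cL=\mu_1\D+(\nu_1-\mu_1)\na\dive$, the linearized system $\pa_tU=AU$ is
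\begin{equation}\label{lin}
\pa_t\vr+\dive m=0,\qquad\pa_tm+\na p_L-\cL m=0,\qquad\pa_t\eta-\kappa_1\D\theta_L=0.
\end{equation}
As in \cite{FN}, we split $\R^3$ at each time into the essential set $\Oe=\{\rho,\theta\in[\f12,2]\}$ and its complement $\Or$. We write $\Ue=1_{\Oe}U$, $\Ur=1_{\Or}U$ and $\Er=\int_{\Or}\cE\,dx$.

\begin{thm}\label{thm2}
{\sl Consider an admissible weak solution with $[U_0]_\s<\infty$ for some $\s\in]0,\f32]$. Let $\Sigma_\infty=\Sigma([0,\infty[)$, $\mathbf e=(0,0,1)$ and
$$V(t)\eqdef S_1e^{tA}\bigl(U_0+\Sigma_\infty\delta_0\,\mathbf e\bigr).$$
Then, as $t\to\infty$,
\begin{equation}\label{profile}
\|\Ue(t)-V(t)\|_{L^2}^2+\Er(t)+\Bigl|E(t)-\f12\int_{\R^3}|V(t)|_*^2\,dx\Bigr|=o(t^{-\s}).
\end{equation}
If $U_0\in L^1$, and $M=\int\vr_0\,dx$, $J=\int m_0\,dx$, $N=\int\eta_0\,dx+\Sigma_\infty$, then
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{\f32}E(t)=\f1{2(8\pi)^{3/2}}\Bigl(\f{2|J|^2}{3\mu_1^{3/2}}+\f{\f13|J|^2+\f1\alpha(\alpha M+\beta N)^2}{\Gamma^{3/2}}+\f{kN^2}{(\kappa_1k)^{3/2}}\Bigr),
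\end{equation}
where $k=\gamma-\beta^2/\alpha$ and $\Gamma=\f12(\nu_1+\kappa_1\beta^2/\alpha)$. Moreover $\Sigma_\infty>0$ whenever $E_0>0$.
}\end{thm}

\begin{thm}\label{thm3}
{\sl For all finite energy data there is an admissible weak solution, and it can be chosen so that $\Sigma_\infty=E_0$.
}\end{thm}

\begin{rmk}
If $U_0\in L^q$ with $1\leq q<2$, then \eqref{decay} holds with $\s=\f3q-\f32$. For $q=1$ we get $\|\sqrt\rho\,u(t)\|_{L^2}+\|\theta(t)-1\|_{L^2}\lesssim\w t^{-3/4}$. This is the rate of \cite{MN}, now without smallness or regularity.
\end{rmk}

\begin{rmk}
Unlike in Wiegner's theorem, the range of $\s$ stops at $\f32$. Indeed, if $U_0\in L^1$, $E_0>0$ and $\int\eta_0\,dx\geq0$, then $N>0$ and the limit \eqref{limit} is positive. This happens even if $\wh U_0$ vanishes near the origin, in which case $S_1e^{tA}U_0$ decays exponentially.

When $\Sigma_\infty=E_0$, we have $N=\int(\f12\rho_0|u_0|^2+\rho_0e(\rho_0,\theta_0)-\bar e)\,dx-(\bar e+\bar p)M$. The limit is then determined by the excess mass, momentum and total energy of the data, and it vanishes only if all three do. In that degenerate case we obtain no more than $E(t)=o(t^{-3/2})$. Note also that \eqref{law1}--\eqref{law2} exclude the pure ideal gas, for which the existence of large weak solutions is not known.
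\end{rmk}

\begin{rmk}
The strategy is taken from Liu's work \cite{Liu} on the 2-D inhomogeneous incompressible equations. There the momentum equation is rewritten so that the rough product $\vr u$ sits under the derivatives of a constant-coefficient operator. Frequency-localized bounds are proved in time-integrated form and then made pointwise, and an inequality between the times $t/2$ and $t$ is iterated. We apply this scheme to $(\rho,\rho u,\rho s)$. The frequency threshold $t^{-1/2}$ goes back to \cite{Sch85}, and the use of the momentum in compressible decay problems is classical, see \cite{HZ}.

The density has no dissipation of its own. To control it we test the momentum equation with the inverse divergence of a function of $\rho$, as in the pressure estimates of \cite{Lions,FN}. This device gave exponential decay for barotropic flows in bounded domains \cite{FZZ,PS}, and a linear version of it appears in \cite{Kawa,LS}. Restarting a solution in order to dispose of an energy defect, as we do in Appendix \ref{appB}, is inspired by the selection arguments of \cite{BFH}.
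\end{rmk}

\noindent{\bf Notations:}
We write $f\lesssim g$ if $f\leq Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. Constants may depend on the constitutive functions and on an upper bound for $E_0$. We set $\w t=1+t$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\R^3)}$. The $L^2$ inner product and norm associated with $|\cdot|_*$ are $(\cdot,\cdot)_*$ and $\|\cdot\|_*$. Statements on $U(t)$ and $E(t)$, including limits, are understood outside a null set of times.

\section{Frequency cut-offs and some technical lemmas}\label{sec2}

Fix a smooth non-increasing function $\chi$ on $[0,\infty[$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$. For $\lam>0$ let
$$S_\lam\eqdef\chi(|D|/\lam),\qquad Q_\lam\eqdef{\rm Id}-S_\lam,\qquad T_\lam\eqdef\na\D^{-1}Q_\lam.$$
The following facts come from the Bernstein, Sobolev and Calder\'on-Zygmund inequalities (see \cite{BCD}), with constants independent of $\lam$:
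\begin{equation}\label{bern}
\begin{split}
&\|S_\lam f\|_{q_2}\lesssim\lam^{\f3{q_1}-\f3{q_2}}\|f\|_{q_1},\qquad\|T_\lam f\|_{q_1}\lesssim\lam^{-1}\|f\|_{q_1}\qquad(1\leq q_1\leq q_2\leq\infty),\\
&\|\na T_\lam f\|_q\lesssim\|f\|_q\quad(1<q<\infty),\qquad\|T_\lam f\|_6\lesssim\|f\|_2,\qquad\|Q_\lam f\|_2\lesssim\lam^{-1}\|\na f\|_2.
\end{split}
\end{equation}

Next we record what is needed from the constitutive laws.

\begin{lem}\label{lemthermo}
{\sl On $\Oe$ there holds $\cE\approx|U|^2\approx\vr^2+|u|^2+\vt^2$, and
\begin{equation}\label{ess}
\bigl|\cE-\tfrac12|U|_*^2\bigr|\lesssim(|\vr|+|\eta|)|U|^2,\qquad|p-\bar p-p_L|+|\vt-\theta_L|\lesssim\cE.
\end{equation}
On $\Or$ there holds
\begin{equation}\label{res}
1+\rho^{\f53}+\theta^4+p+|U|\lesssim\cE\lesssim\rho|u|^2+1+\rho^{\f53}+\rho\theta+\theta^4+\rho|\log\theta|.
\end{equation}
Everywhere,
\begin{equation}\label{all}
|\eta|\lesssim1+\rho^{\f76}+\theta^3+\rho|\log\theta|\andf0\leq\pa_\theta p\lesssim\rho+\theta^3.
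\end{equation}
}\end{lem}

\begin{proof}
By \eqref{law2}, $Z^{5/3}\lesssim P(Z)\lesssim Z+Z^{5/3}$ and $|G(Z)|\lesssim1+|\log Z|$. Also $\pa_\theta p=\f32\theta^{3/2}(\f53P-ZP')+\f{4a}3\theta^3$. This gives \eqref{all} and
$$\rho^{\f53}+\theta^4+p\lesssim\rho e\lesssim\rho^{\f53}+\rho\theta+\theta^4.$$
According to \cite[Lemma 5.1]{FN}, $\cH\approx\vr^2+\vt^2$ on $\Oe$ and $\cH\gtrsim1+\rho e+|\eta|$ on $\Or$. Since $|m|\leq\rho+\rho|u|^2$, we obtain \eqref{res}.

We have $\pa_\rho p>0$ and $\pa_\theta e>0$, and the Gibbs relation reads
$$d(\rho e)=g\,d\rho+\theta\,d\eta,\qquad g=e+p/\rho-\theta s,\qquad dp=\rho\,dg+\eta\,d\theta.$$
Thus $(\rho,\theta)\mapsto(\rho,\eta)$ is a $C^2$ change of variables for $\rho,\theta>0$. In the new variables $p$, $g$, $\theta$ are $C^2$ and $\rho e$ is $C^3$. At $(1,0)$ the differentials of $p$ and $\theta$ are $p_L$ and $\theta_L$, and $\cH$ is $\rho e$ minus its first order Taylor polynomial. Moreover
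\begin{equation}\label{pos}
\gamma=1/\pa_\theta e(1,1)>0\andf\alpha-\beta^2/\gamma=\pa_\rho p(1,1)>0.
\end{equation}
The claims on $\Oe$ now follow from Taylor's formula and the compactness of $[\f12,2]^2$.
\end{proof}

In particular,
\begin{equation}\label{Ebound}
\|\Ue\|_2^2+\|\vt\|_2^2\lesssim E,\qquad\|\Ur\|_1+|\Or|\lesssim\Er\leq E\leq E_0.
\end{equation}
Let $D(t)$ be the integral over $\R^3$ of the right-hand side of \eqref{Sigma}. The function $\oE$ is non-increasing, and by its definition
\begin{equation}\label{envelope}
E\leq\oE\leq E_0\ \hbox{ a.e.},\qquad\int_\tau^\infty D\,dt\leq\Sigma(]\tau,\infty[)\leq\oE(\tau).
\end{equation}

\begin{lem}\label{lemdiss}
{\sl Let $\Theta\eqdef|\log\theta|+|\theta^{3/2}-1|$, so that $|\vt|\leq\Theta$. Then
\begin{align}
&\|\na u\|_2^2+\|\na\vt\|_2^2+\|u\|_6^2+\|\Theta\|_6^2\lesssim D,\label{D1}\\
&\int_{\Or}(1+\rho+\theta)(|u|^2+\Theta^2)\,dx\lesssim D,\qquad\|u\|_2^2+\|\Theta\|_2^2\lesssim E+D.\label{D2}
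\end{align}
}\end{lem}

\begin{proof}
By \eqref{law3}, $D$ controls the squared $L^2$ norms of $\na\log\theta$, $\na\theta^{3/2}$, $\na\theta$ and $\na u+\na u^T-\f23\dive u\,{\rm Id}$. The last of these equals $2\|\na u\|_2^2+\f23\|\dive u\|_2^2$. Sobolev's inequality then gives \eqref{D1}. By \eqref{res}, $\|1+\rho+\theta\|_{L^{3/2}(\Or)}\lesssim E^{2/3}\lesssim1$, so the first bound in \eqref{D2} follows from H\"older's inequality. The second follows from the first, because $|u|^2+\Theta^2\lesssim\cE$ on $\Oe$.
\end{proof}

Let $A(\xi)$ be the symbol of $A$. The next lemma is of a classical type (see \cite{Kawa}), and is proved in Appendix \ref{appA}.

\begin{lem}\label{lemlin}
{\sl There are $c,C>0$ such that for $|\xi|\leq2$, $t\geq0$ and $z\in\mathbb C^5$,
\begin{equation}\label{semi}
ce^{-C|\xi|^2t}|z|\leq|e^{tA(\xi)}z|\leq Ce^{-c|\xi|^2t}|z|\andf\Bigl|\f d{dt}|e^{tA(\xi)}z|_*^2\Bigr|\leq C|\xi|^2|e^{tA(\xi)}z|^2.
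\end{equation}
Moreover, for $z=(M,J,N)\in\R^5$, $y\in\R^3\setminus\{0\}$ and $\omega=y/|y|$,
\begin{equation}\label{modes}
\begin{split}
\lim_{t\to\infty}|e^{tA(y/\sqrt t)}z|_*^2={}&e^{-2\mu_1|y|^2}\bigl(|J|^2-(\omega\cdot J)^2\bigr)+e^{-2\kappa_1k|y|^2}kN^2\\
&+e^{-2\Gamma|y|^2}\bigl((\omega\cdot J)^2+\alpha^{-1}(\alpha M+\beta N)^2\bigr).
\end{split}
\end{equation}
}\end{lem}

We close this section with the iteration lemma \cite[Lemma 2.7]{Liu}, in the form that we need.

\begin{lem}\label{lemit}
{\sl Let $\s\in]0,\f32]$, and let $0\leq f\leq C_0$ satisfy $f(t)\leq\f18f(t/2)+C_1t^{-\s}$ for $t\geq t_*>0$. Then $f(t)\leq\max\{C_0t_*^\s,2C_1\}\,t^{-\s}$ for all $t>0$.
}\end{lem}

\begin{proof}
The function $h(t)=t^\s f(t)$ is at most $C_0t_*^\s$ on $]0,t_*]$, and $h(t)\leq\f12h(t/2)+C_1$ for $t\geq t_*$. We conclude by induction over the intervals $[2^nt_*,2^{n+1}t_*]$.
\end{proof}

\section{Estimates of the low frequencies}\label{sec3}

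In this section and the next we consider any weak solution with finite energy data. Admissibility is not used.

Let $\cK(\theta)=\int_1^\theta\kappa(z)z^{-1}\,dz$. Since $\dive\bS(1,\na u)=\cL u=\cL m-\cL(\vr u)$, we can write \eqref{NSF} as
\begin{equation}\label{cons}
\left\{\begin{array}{l}
\pa_t\vr+\dive m=0,\\[2pt]
\pa_tm+\na p_L-\cL m=-\dive F-\cL(\vr u),\\[2pt]
\pa_t\eta-\kappa_1\D\theta_L=-\dive(\eta u)+\D\bigl(\cK(\theta)-\kappa_1\theta_L\bigr)+\Sigma,
\end{array}\right.
\end{equation}
where
$$F=\rho u\otimes u+(p-\bar p-p_L)\,{\rm Id}-\bigl(\bS(\theta,\na u)-\bS(1,\na u)\bigr).$$
Apart from $\Sigma$, every source term carries at least one derivative.

\begin{lem}\label{lemflux}
{\sl There holds $\|F\|_1+\|\vr u\|_1+\|\eta u\|_1+\|\cK(\theta)-\kappa_1\theta_L\|_1\lesssim E+D$.
}\end{lem}

\begin{proof}
By Lemma \ref{lemthermo} and \eqref{law3}, $|F|\lesssim\cE+|\vt||\na u|$. Hence $\|F\|_1\lesssim E+D$.

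The integral of $(|\vr|+|\eta|)|u|$ over $\Oe$ is $O(E)$. On $\Or$ we use \eqref{all}, \eqref{res} and Lemma \ref{lemdiss}:
$$\int_{\Or}(|\vr|+|\eta|)|u|\,dx\lesssim\|1+\rho^{\f76}+\theta^3\|_{L^{6/5}(\Or)}\|u\|_6+\int_{\Or}\rho\,\Theta|u|\,dx\lesssim E^{\f56}D^{\f12}+D\lesssim E+D.$$

Finally, $|\cK(\theta)-\kappa_1\theta_L|\lesssim\cE$ on $\Oe$ by \eqref{ess}. On $\Or$ this quantity is bounded by $C(1+|\log\theta|+\theta^3+|U|)\lesssim\cE+\Theta^2$, and we conclude by \eqref{D2}.
\end{proof}

Since $U\in L^\infty_t(L^1+L^2)$ and $\Sigma$ is a finite measure, we may take the Fourier transform of \eqref{cons}. For $t\in\cT$ and a.e. $|\xi|\leq2$ this gives
\begin{equation}\label{duhamel}
\begin{split}
\wh U(t,\xi)=e^{tA(\xi)}\wh U_0(\xi)&+\int_0^te^{(t-\tau)A(\xi)}f(\tau,\xi)\,d\tau\\
&+\int_{[0,t]\times\R^3}e^{-ix\cdot\xi}e^{(t-\tau)A(\xi)}\mathbf e\,d\Sigma(\tau,x),
\end{split}
\end{equation}
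where, by Lemma \ref{lemflux},
\begin{equation}\label{fbound}
|f(\tau,\xi)|\lesssim|\xi|\bigl(E(\tau)+D(\tau)\bigr).
\end{equation}
Recall that $\int_0^\infty D\,dt\leq\Sigma_\infty\leq E_0$. By \eqref{semi}, the two integrals in \eqref{duhamel} are therefore bounded by $C(1+|\xi|\int_0^tE\,d\tau)$. Plancherel's identity yields
\begin{equation}\label{low}
\bigl\|S_\lam\bigl(U(t)-e^{tA}U_0\bigr)\bigr\|_2^2\lesssim\lam^3+\lam^5\Bigl(\int_0^tE\,d\tau\Bigr)^2,\qquad0<\lam\leq1.
\end{equation}

\section{Time-integrated estimates of the high frequencies}\label{sec4}

For $0<\lam\leq1$, let
$$W_\lam\eqdef\|Q_\lam\Ue\|_2^2+\Er.$$
We have $\Ue=Q_\lam\Ue+S_\lam U-S_\lam\Ur$, and $\|S_\lam\Ur\|_2\lesssim\Er$ by \eqref{bern} and \eqref{Ebound}. Hence
\begin{equation}\label{split}
\|\Ue-S_\lam U\|_2^2\lesssim W_\lam\lesssim E\andf E\lesssim W_\lam+\|S_\lam U\|_2^2.
\end{equation}
The main estimate of the paper is the following.

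\begin{prop}\label{prophigh}
{\sl For all $0<\lam\leq1$ and $0\leq\tau<t$,
\begin{equation}\label{high}
\int_\tau^tW_\lam\,dt'\lesssim\Bigl(\lam^{-2}+\lam^{-1}(t-\tau)^{\f12}+\lam^{\f32}(t-\tau)\oE(\tau)^{\f12}\Bigr)\oE(\tau).
\end{equation}
}\end{prop}

\begin{proof}
We use the renormalization
$$b\eqdef\tanh\Pi,\qquad\Pi\eqdef p(\rho,1)-\bar p=P(\rho)-P(1),\qquad r\eqdef\Pi-b.$$
Both $b$ and $\rho b'$ are bounded, so \eqref{renorm} applies. Since $P$ is strictly increasing and $P(\rho)\approx\rho^{5/3}$ for large $\rho$, we have
\begin{equation}\label{rb}
b^2+|r|\lesssim\cE,\qquad rb\geq\tfrac13b^4,\qquad rb\gtrsim1+\rho^{\f53}\ \hbox{ if }\rho\notin[\tfrac12,2].
\end{equation}
In particular $\|b\|_2\lesssim E^{1/2}$, and $\|b\|_q\lesssim1$ for all $q\in[2,\infty]$. Put
$$X_\lam\eqdef\|Q_\lam b\|_2^2+\int_{\R^3}rb\,dx.$$

{\bf Step 1.} We claim that
\begin{equation}\label{WX}
W_\lam\lesssim X_\lam+\lam^{-2}D.
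\end{equation}
At a point of $\Or$ where $\theta\in[\f12,2]$, we have $\rho\notin[\f12,2]$. Then $\cE\lesssim\rho|u|^2+rb$ by \eqref{res} and \eqref{rb}. Where $\theta\notin[\f12,2]$, we have $1+\theta^3+|\log\theta|\lesssim\Theta^2$ and $\rho^{5/3}\lesssim1+rb$. In both cases
$$\cE\lesssim rb+(1+\rho+\theta)(|u|^2+\Theta^2),$$
so that $\Er\lesssim X_\lam+D$ by \eqref{D2}.

Next let $Y=(b,u,\vt)$. On $\Oe$, $U$ is a $C^2$ function of $Y$. If $\Lambda$ denotes its differential at $0$, then $\Ue=\Lambda Y+R$, with
$$|R|\lesssim b^2+(|b|+|\vt|)(|u|+|\vt|)\ \hbox{ on }\Oe,\qquad|R|\lesssim1+|u|+\Theta\ \hbox{ on }\Or.$$
The function $|b|+|\vt|$ is bounded in $L^2\cap L^\infty(\Oe)$, hence in $L^3(\Oe)$. By \eqref{Ebound} and Lemma \ref{lemdiss},
$$\|R\|_2^2\lesssim\|b\|_4^4+\|u\|_6^2+\|\vt\|_6^2+\Er+D\lesssim X_\lam+D.$$
Since $\|Q_\lam Y\|_2^2\lesssim\|Q_\lam b\|_2^2+\lam^{-2}D$, this proves \eqref{WX}.

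{\bf Step 2.} We test the momentum equation with $\phi\eqdef T_\lam b$. There holds $\dive\phi=Q_\lam b$ and, by \eqref{renorm},
$$\pa_t\phi=-T_\lam\dive(bu)-T_\lam\bigl((\rho b'-b)\dive u\bigr).$$
Thus for $t_1<t_2$ in $\cT$,
\begin{equation}\label{test}
\begin{split}
\int_{t_1}^{t_2}\!\!\int_{\R^3}(p-\bar p)Q_\lam b\,dxdt'={}&\Bigl[\int_{\R^3}m\cdot\phi\,dx\Bigr]_{t_1}^{t_2}\\
&+\int_{t_1}^{t_2}\!\!\int_{\R^3}\bigl(\bS:\na\phi-\rho u\otimes u:\na\phi-m\cdot\pa_t\phi\bigr)\,dxdt'.
\end{split}
\end{equation}
To justify this, note that $\pa_tm\in L^2_{\rm loc}(H^{-3})$, $b\in L^\infty_t(L^2)$ and $\pa_tb\in L^2_{\rm loc}(H^{-1})$. For each $n$, the function $S_n\phi$ therefore lies in $H^1_{\rm loc}(H^3)$ and is a legitimate test function. We then move $S_n$ onto the other factor in each integral and let $n\to\infty$. All the pairings below are between $L^q$ and $L^{q'}$, with the other factor in $L^q$ and $1\leq q<\infty$, and their bounds are integrable in time. So dominated convergence applies.

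Write $m=m_{\rm e}+m_{\rm r}$ according to the sets $\Oe$ and $\Or$. Then
$$\|m_{\rm e}\|_2\lesssim E^{\f12},\qquad\|m_{\rm r}\|_1\lesssim E,\qquad\|m_{\rm r}\|_{\f65}\leq\|\rho\|_{L^{3/2}(\Or)}\|u\|_6\lesssim D^{\f12}.$$
Using \eqref{bern} and Lemma \ref{lemdiss}, we find
\begin{align*}
\Bigl|\int m\cdot\phi\,dx\Bigr|&\leq\|m_{\rm e}\|_2\|\phi\|_2+\|m_{\rm r}\|_1\|\phi\|_\infty\lesssim\lam^{-1}E,\\
\Bigl|\int\bS:\na\phi\,dx\Bigr|&\lesssim\|\na u\|_2\bigl(\|\na\phi\|_2+\|\vt\|_6\|\na\phi\|_3\bigr)\lesssim E^{\f12}D^{\f12}+D,\\
\Bigl|\int\rho u\otimes u:\na\phi\,dx\Bigr|&\leq\|m_{\rm e}\|_2\|u\|_6\|\na\phi\|_3+\|\rho\|_{L^{5/3}(\Or)}\|u\|_6^2\|\na\phi\|_{15}\\
&\lesssim E^{\f12}D^{\f12}+D,\\
\Bigl|\int m\cdot\pa_t\phi\,dx\Bigr|&\lesssim\|m_{\rm e}\|_2\bigl(\|b\|_3\|u\|_6+\lam^{-1}\|\na u\|_2\bigr)+\|m_{\rm r}\|_{\f65}\bigl(\|u\|_6+\|\na u\|_2\bigr)\\
&\lesssim\lam^{-1}E^{\f12}D^{\f12}+D.
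\end{align*}

{\bf Step 3.} To bound the pressure term from below, we decompose
$$p-\bar p=\Pi+\pa_\theta p(1,1)\,\vt+r_1.$$
The symbol of $Q_\lam$ takes its values in $[0,1]$, and $\|r\|_1\|S_\lam b\|_\infty\lesssim\lam^{3/2}E^{3/2}$. Hence
$$\int\Pi\,Q_\lam b\,dx=\int b\,Q_\lam b\,dx+\int rb\,dx-\int rS_\lam b\,dx\geq X_\lam-C\lam^{\f32}E^{\f32}.$$
For the second term,
$$\Bigl|\int\vt\,Q_\lam b\,dx\Bigr|\leq\|Q_\lam\vt\|_2\|b\|_2\lesssim\lam^{-1}E^{\f12}D^{\f12}.$$
On $\Oe$ we have $|r_1|\lesssim(|\vr|+|\vt|)|\vt|$. On $\Or$, \eqref{all} gives
$$|r_1|\lesssim(1+\rho+\theta^3)|\vt|\lesssim(1+\rho)\Theta+\theta\Theta^2.$$
Since $\int_{\Or}(1+\rho)\,dx\lesssim E$, the Cauchy-Schwarz inequality and \eqref{D2} lead to
$$\int|r_1||Q_\lam b|\,dx\lesssim E^{\f12}\|\vt\|_6\|Q_\lam b\|_3+\|Q_\lam b\|_\infty\bigl(E^{\f12}D^{\f12}+D\bigr)\lesssim E^{\f12}D^{\f12}+D.$$

We insert the estimates of Steps 2 and 3 into \eqref{test} and use \eqref{WX}. This gives
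$$\int_{t_1}^{t_2}W_\lam\,dt'\lesssim\lam^{-1}\bigl(E(t_1)+E(t_2)\bigr)+\int_{t_1}^{t_2}\Bigl(\lam^{-2}D+\lam^{-1}E^{\f12}D^{\f12}+\lam^{\f32}E^{\f32}\Bigr)dt'.$$
By \eqref{envelope} and the Cauchy-Schwarz inequality in time, the right-hand side is bounded by that of \eqref{high} for almost all $t_1,t_2\in]\tau,t[$. It remains to let $t_1\downarrow\tau$ and $t_2\uparrow t$.
\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{sec5}

Let $K\geq1$, $t\geq K$ and $\lam=(K/t)^{1/2}$. We integrate the second inequality of \eqref{split} over $[t/2,t]$, and apply \eqref{high}, \eqref{low} and \eqref{semi}. With a constant $C$ independent of $K$, we obtain
\begin{equation}\label{avg}
\f1t\int_{t/2}^tE\,dt'\leq C\bigl(K^{-\f12}+\lam^{\f32}\bigr)\oE(t/2)+C\Bigl(\|S_\lam U_0\|_2^2+\lam^3+\lam^5\Bigl(\int_0^tE\,dt'\Bigr)^2\Bigr).
\end{equation}
For fixed $K$, the last bracket tends to $0$ as $t\to\infty$, because $U_0\in L^1+L^2$ and $E\leq E_0$. Since $K$ is arbitrary, $\f1t\int_{t/2}^tE\,dt'\to0$. Summing over dyadic intervals gives $\f1t\int_0^tE\,dt'\to0$.

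Now let the solution be admissible. By \eqref{adm} and the monotonicity of $\oE$,
$$\f t4\oE(t)\leq(1+E_0)\int_{t/2}^tE\,dt'\qquad\hbox{for }t\geq4.$$
Hence $\oE(t)\to0$, and so $E(t)\to0$.

Assume that $[U_0]_\s<\infty$. In \eqref{avg} we fix first $K$ and then $t_*\geq\max\{4,K\}$ large enough, in terms of $E_0$ and the constitutive functions. Since $\s\leq\f32$, we arrive at
\begin{equation}\label{iter}
\oE(t)\leq\f18\oE(t/2)+C\Bigl(\bigl(1+[U_0]_\s^2\bigr)t^{-\s}+t^{-\f52}\Bigl(\int_0^tE\,dt'\Bigr)^2\Bigr),\qquad t\geq t_*.
\end{equation}
As $E\leq E_0$, Lemma \ref{lemit} gives $\oE(t)\lesssim\w t^{-\min\{\s,1/2\}}$. If $\s>\f12$, this implies $\int_0^tE\,dt'\lesssim t^{1/2}$, so that the last term of \eqref{iter} is $O(t^{-3/2})$. A second application of Lemma \ref{lemit} shows that, in all cases,
\begin{equation}\label{oEdecay}
\oE(t)\lesssim\w t^{-\s}.
\end{equation}
Together with \eqref{envelope}, this proves \eqref{decay}.

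Conversely, suppose that $E(t)=O(t^{-\s})$, and take $\lam=t^{-1/2}$ with $t\geq1$. Then
$$\lam^5\Bigl(\int_0^tE\,dt'\Bigr)^2\lesssim t^{-\f12-2\min\{\s,\f12\}}\leq t^{-\s},$$
and $\|S_\lam U(t)\|_2^2\lesssim E(t)$ by \eqref{Ebound}. The lower bound in \eqref{semi} and \eqref{low} give
$$\|S_\lam U_0\|_2^2\lesssim\|S_\lam e^{tA}U_0\|_2^2\lesssim t^{-\s}=\lam^{2\s}$$
for a.e. $\lam\in]0,1]$, and by continuity for all such $\lam$. Thus $[U_0]_\s<\infty$, and Theorem \ref{thm1} is proved. \qed

\section{The proof of Theorem \ref{thm2}}\label{sec6}

Here the constants may also depend on $\s$ and $[U_0]_\s$, and $t$ is large. From \eqref{semi}, a dyadic summation and Bernstein's inequality, we get
\begin{equation}\label{Vbound}
\|V(t)\|_2+\|V(t)\|_\infty\lesssim t^{-\f\s2},\qquad\Bigl|\f d{dt}\|V(t)\|_*^2\Bigr|\lesssim t^{-\s-1},\qquad\|Q_1V(t)\|_{L^2\cap L^\infty}\lesssim e^{-ct}.
\end{equation}

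{\bf Step 1.} We first show that
\begin{equation}\label{lowprofile}
\|S_1U(t)-V(t)\|_2=o(t^{-\f\s2}).
\end{equation}
All norms in this step are taken in $L^2(\{|\xi|\leq2\})$. By \eqref{semi}, \eqref{fbound}, \eqref{envelope} and \eqref{oEdecay}, the first integral in \eqref{duhamel} has norm at most
$$C\int_0^t\w{t-\tau}^{-\f54}(E+D)\,d\tau\lesssim t^{-\f14-\min\{\s,\f34\}}+\oE(t/2)=o(t^{-\f\s2}).$$

It remains to compare the second integral with $\Sigma_\infty e^{tA(\xi)}\mathbf e$. The times $\tau>t/2$ contribute at most $C\,\Sigma(]t/2,\infty[)\lesssim t^{-\s}$ to either of them. For $\tau\leq t/2$, the bound $|A(\xi)|\lesssim|\xi|$ and \eqref{semi} give
$$\bigl|e^{-ix\cdot\xi}e^{(t-\tau)A(\xi)}-e^{tA(\xi)}\bigr|\lesssim e^{-c|\xi|^2t/2}\min\{1,|\xi|(|x|+\tau)\}.$$
These times therefore contribute at most
$$Ct^{-\f34}\int_{[0,\infty[\times\R^3}\min\bigl\{1,t^{-\f12}(|x|+\tau)\bigr\}\,d\Sigma(\tau,x)$$
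to the difference. Since $\Sigma$ is finite, this is $o(t^{-3/4})$ by dominated convergence, and \eqref{lowprofile} follows.

{\bf Step 2.} Next we prove the one-sided bound
\begin{equation}\label{oneside}
\limsup_{t\to\infty}t^\s\bigl(E(t)-\tfrac12\|V(t)\|_*^2\bigr)\leq0.
\end{equation}
We use \eqref{ess}, the boundedness of $\vr$ and $\eta$ on $\Oe$, and $|\Ue|^2\leq2|Q_1\Ue|^2+2|S_1\Ue|^2$ to get
$$\bigl|E-\tfrac12\|\Ue\|_*^2\bigr|\lesssim\Er+\|Q_1\Ue\|_2^2+\|\Ue\|_2\|S_1\Ue\|_4^2\lesssim W_1+E^{\f32}.$$
With \eqref{split}, \eqref{lowprofile} and \eqref{oEdecay}, this gives
$$\bigl|E(t)-\tfrac12\|V(t)\|_*^2\bigr|\lesssim t^{-\f\s2}W_1(t)^{\f12}+o(t^{-\s}).$$

Fix $\ve\in]0,\f12[$ and let $I_t=[(1-\ve)t,t]$. By Proposition \ref{prophigh} with $\lam=1$, the mean value of $W_1$ on $I_t$ is
$$O\Bigl(t^{-\s}\bigl((\ve t)^{-\f12}+t^{-\f\s2}\bigr)\Bigr)=o(t^{-\s}).$$
So the mean value of $\bigl|E-\f12\|V\|_*^2\bigr|$ on $I_t$ is $o(t^{-\s})$ as well. The exceptional set in \eqref{adm} has measure at most $1$. Hence we can choose $\tau\in I_t$ outside this set with $E(\tau)\leq\f12\|V(\tau)\|_*^2+o(t^{-\s})$. By \eqref{Vbound},
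$$\oE(t)\leq\oE(\tau)\leq E(\tau)+E(\tau)^2\leq\tfrac12\|V(t)\|_*^2+C\ve t^{-\s}+o(t^{-\s}),$$
with $C$ independent of $\ve$. This proves \eqref{oneside}.

{\bf Step 3.} We claim that there is $\ve_1>0$ such that, for all $v\in\R^5$ with $|v|\leq\ve_1$,
\begin{equation}\label{convex}
|\Ue-v|^2+1_{\Or}\cE\lesssim\cE-\w{U,v}_*+\tfrac12|v|_*^2+C|v|^3,
\end{equation}
where $\w{\cdot,\cdot}_*$ is the bilinear form of $|\cdot|_*^2$. We fix $\ve_0>0$ small, then $\ve_1\ll\ve_0$, and distinguish three cases.
\begin{itemize}
\item On $\Or$, \eqref{res} gives $|\w{U,v}_*|\leq\f12\cE$.
\item On $\Oe\cap\{|U|>\ve_0\}$, we have $|\w{U,v}_*|\leq\f12\cE$ and $|U-v|^2\lesssim|U|^2\approx\cE$.
\item On $\Oe\cap\{|U|\leq\ve_0\}$, \eqref{ess} gives $\cE-\w{U,v}_*+\f12|v|_*^2\geq\f12|U-v|_*^2-C|U|^3$, and $|U|^3\leq8\ve_0|U-v|^2+4|v|^3$.
\end{itemize}
In each case \eqref{convex} follows.

We take $v=V(t,x)$ in \eqref{convex} and integrate in $x$. By \eqref{Vbound} and \eqref{lowprofile}, we have $\|V\|_3^3=o(t^{-\s})$ and
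$$(U,V)_*=(S_1U,V)_*+(U,Q_1V)_*=\|V\|_*^2+o(t^{-\s}).$$
Therefore
$$0\leq\|\Ue-V\|_2^2+\Er\leq C\bigl(E-\tfrac12\|V\|_*^2\bigr)+o(t^{-\s}).$$
Together with \eqref{oneside}, this proves \eqref{profile}.

{\bf Step 4.} If $U_0\in L^1$, we can take $\s=\f32$. The function $\wh U_0+\Sigma_\infty\mathbf e$ is bounded and continuous, with value $(M,J,N)$ at $\xi=0$. We apply Plancherel's identity, the substitution $\xi=y/\sqrt t$, and dominated convergence based on \eqref{semi}. It follows that $t^{3/2}\|V(t)\|_*^2$ converges to $(2\pi)^{-3}$ times the integral in $y$ of \eqref{modes}. Now $(2\pi)^{-3}\int_{\R^3}e^{-2\ell|y|^2}dy=(8\pi\ell)^{-3/2}$ for $\ell>0$, and $(\omega\cdot J)^2$ has spherical mean $\f13|J|^2$. This gives \eqref{limit}.

Finally, suppose that $\Sigma_\infty=0$. Then $D=0$, so that $u=0$ and $\theta=1$. The momentum equation gives $\na P(\rho)=0$, whence $\rho=1$. Thus $U=0$ a.e., and the weak formulation with $\Sigma=0$ forces $U_0=0$, that is, $E_0=0$. Theorem \ref{thm2} is proved. \qed

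\appendix

\section{The proof of Lemma \ref{lemlin}}\label{appA}

Write $e^{tA(\xi)}z=(\vr,m,\eta)$, and define $p_L$ and $\theta_L$ accordingly. From \eqref{lin},
\begin{equation}\label{A1}
\f12\f d{dt}|(\vr,m,\eta)|_*^2=-\mu_1|\xi|^2|m|^2-(\nu_1-\mu_1)|\xi\cdot m|^2-\kappa_1|\xi|^2|\theta_L|^2.
\end{equation}
This gives the lower bound and the last inequality in \eqref{semi}.

For the upper bound, let $I={\rm Re}(i\vr\,\xi\cdot\overline m)$. Then
$$I'=|\xi\cdot m|^2-|\xi|^2{\rm Re}(\vr\,\overline{p_L})-\nu_1|\xi|^2I.$$
Since $p_L=(\alpha-\beta^2/\gamma)\vr+(\beta/\gamma)\theta_L$, we deduce from \eqref{pos} that, for $|\xi|\leq2$,
$$I'\leq-c|\xi|^2|\vr|^2+C|\xi|^2(|m|^2+|\theta_L|^2).$$
For small $\ve>0$, the quantity $L=|(\vr,m,\eta)|_*^2+\ve I$ is equivalent to $|\vr|^2+|m|^2+|\theta_L|^2$ and satisfies $L'\leq-c|\xi|^2L$. This completes the proof of \eqref{semi}.

The part of $m$ orthogonal to $\xi$ evolves by the factor $e^{-\mu_1|\xi|^2t}$. For the other components we use the coordinates
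$$Z=\bigl(p_L/\sqrt\alpha,\ \omega\cdot m,\ \sqrt k\,\eta\bigr),\qquad\omega=\xi/|\xi|,$$
which are orthonormal for $|\cdot|_*$. Let $(e_1,e_2,e_3)$ be the canonical basis of $\R^3$ and $h=(\beta/\sqrt\alpha,0,\sqrt k)$, so that $\theta_L=h\cdot Z$. Then $Z'=-|\xi|(i\sqrt\alpha B_0+|\xi|B_1)Z$, with
$$B_0=e_1\otimes e_2+e_2\otimes e_1,\qquad B_1=\nu_1e_2\otimes e_2+\kappa_1h\otimes h.$$
The matrix $B_0$ has the simple eigenvalues $\pm1$ and $0$, with orthonormal eigenvectors $(e_1\pm e_2)/\sqrt2$ and $e_3$. By first order perturbation theory, the eigenvalues of the system are
$$\mp i\sqrt\alpha|\xi|-\Gamma|\xi|^2+O(|\xi|^3)\andf-\kappa_1k|\xi|^2+O(|\xi|^3),$$
and its eigenprojections tend to those of $B_0$ as $\xi\to0$. Taking $\xi=y/\sqrt t$ gives \eqref{modes}. \qed

\section{The proof of Theorem \ref{thm3}}\label{appB}

We start from the known existence theory, which was not used for Theorems \ref{thm1} and \ref{thm2}.

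\begin{prop}[\cite{FN,JJN}]\label{propex}
{\sl Under \eqref{law1}--\eqref{law3}, all finite energy data generate a weak solution in the sense of Definition \ref{defweak}, not necessarily admissible.
}\end{prop}

Inequality \eqref{EI} is often recorded with $\int_0^tD\,dt'$ in place of $\Sigma([0,t])$, so we explain why the construction gives the form stated here. Theorem 3.1 of \cite{FN} provides solutions in insulated balls $B_R$, with the restricted data. They conserve mass and total energy, and hence satisfy \eqref{EI} in $B_R$ with equality. By the compactness argument for invading domains in \cite{JJN}, along a sequence $R\to\infty$ the densities and temperatures converge a.e., and each term of the equations converges in the sense of distributions. The measures $\Sigma_R$ have mass at most $E_0$, so they converge weakly-$*$ to the measure $\Sigma$ of the limit entropy balance. After integration against a nonnegative test function of $t$, both terms on the left of \eqref{EI} are lower semicontinuous. This gives \eqref{EI} for the limit.

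\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
We define times $0=t_0<t_1<\cdots$ and, at each $t_n$, a state of finite energy $E_n$, beginning with the given data. From the state at $t_n$, Proposition \ref{propex} provides a solution with energy $E^{(n)}$, entropy production $\Sigma^{(n)}$ and set of times $\cT_n\subset]t_n,\infty[$. We may assume that $\theta(t)>0$ a.e. for all $t\in\cT_n$. Let
$$\mathcal B_n\eqdef\bigl\{t\in\cT_n:\ E^{(n)}(t)+E^{(n)}(t)^2<E_n\bigr\}.$$
If $\mathcal B_n$ is empty, we keep this solution for all $t\geq t_n$, set $t_{n+1}=\infty$ and stop. Otherwise we choose $t_{n+1}\in\mathcal B_n$ with $t_{n+1}<\inf\mathcal B_n+2^{-n-1}$, and keep the solution on $[t_n,t_{n+1}]$. Its energy defect at time $t_{n+1}$ is
$$d\eqdef E_n-E^{(n)}(t_{n+1})-\Sigma^{(n)}([t_n,t_{n+1}])\geq0.$$

We return this defect to the fluid as heat. Let $(\rho,u,\theta)$ be the state at $t_{n+1}$, and let $\ve>0$ be small. The set $\{|\vr|+|\vt|\leq\ve\}$ has infinite measure. Choose a bounded subset $\mathcal O$ of large measure, and define $\theta^+\geq\theta$ by
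$$\rho e(\rho,\theta^+)=\rho e(\rho,\theta)+d\,|\mathcal O|^{-1}1_{\mathcal O}.$$
For $|\mathcal O|$ large enough, $|\theta^+-1|\leq2\ve$ on $\mathcal O$. Let $\eta^+=\rho s(\rho,\theta^+)$. Since $\theta\,\pa_\theta s=\pa_\theta e$, we have $\eta^+\geq\eta$ and $\int(\eta^+-\eta)\,dx=d\,(1+O(\ve))$. The energy of the new state $(\rho,u,\theta^+)$ is
$$E_{n+1}=E^{(n)}(t_{n+1})+d-\int(\eta^+-\eta)\,dx=E^{(n)}(t_{n+1})+O(\ve d).$$
We add $\delta_{t_{n+1}}\otimes(\eta^+-\eta)\,dx$ to the entropy production, which is compatible with \eqref{NSF} and \eqref{Sigma}. Let $q_n$ be the total entropy produced at stage $n$, this term included. For $\ve$ small enough,
\begin{equation}\label{B1}
E_{n+1}+q_n=E_n\andf E_{n+1}+E_{n+1}^2<E_n.
\end{equation}

If the process does not stop, then $E_n\to0$ by \eqref{B1}. If in addition $t_n\to T<\infty$, we continue the solution by the equilibrium $(1,0,1)$ for $t\geq T$. The weak formulation holds across $T$, for the following reasons. We have $E\leq E_0$ and $\int_0^TD\,dt\leq E_0$, so Lemmas \ref{lemdiss} and \ref{lemflux} give the required integrability up to $T$. Also, the states at $t_n$ converge to the equilibrium in $L^1_{\rm loc}$.

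Summing \eqref{B1} and using \eqref{EI} at the current stage, we see that the glued solution satisfies \eqref{EI}, and that $\oE(\tau)\leq E_n$ for $\tau\in]t_n,t_{n+1}[$. For such $\tau$ in $\cT_n\setminus\mathcal B_n$, we get $\oE(\tau)\leq E(\tau)+E(\tau)^2$. Since $|\mathcal B_n\cap]t_n,t_{n+1}[|\leq2^{-n-1}$, the solution is admissible.

If the process does not stop, then $\Sigma_\infty=\sum_nq_n=E_0$. If it stops at stage $n$, then $E+E^2\geq E_n$ a.e. on $]t_n,\infty[$. Theorem \ref{thm1} then forces $E_n=0$, and again $\Sigma_\infty=E_0$.
\end{proof}

\end{document}
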